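\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}

\numberwithin{equation}{section}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\Ter}{\operatorname{Ter}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}

\title[Porcupine-quotients and composition series: short proofs]{Porcupine-quotients, minimal ideals, and graded composition series of Leavitt path algebras: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

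\begin{abstract}
Let $E$ be an arbitrary directed graph and $K$ a field. Va\v s proved that the quotient of two nested graded ideals of the Leavitt path algebra $L_K(E)$ is graded isomorphic to the Leavitt path algebra of a porcupine-quotient graph. She used this to characterize the graphs which have a composition series by a procedure which repeatedly removes terminal vertices. We give short proofs of both theorems. For the first, one family of projections yields the homomorphism, which is onto because its image is an ideal. For the second, we show directly that the clusters of terminal vertices correspond to the minimal graded ideals, and then we count lengths. The four-color characterization of graded simplicity and a formula for the length of a composition series follow along the way.
\end{abstract}

\maketitle

\section{Introduction}

The graded ideals of the Leavitt path algebra $L_K(E)$ of a graph $E$ over a field $K$ are the ideals $I(H,S)$ indexed by the admissible pairs of $E.$ The algebra $L_K(E)/I(H,S)$ is described by the quotient graph (\cite{Tomforde}). The ideal $I(H,S)$ is described by the generalized hedgehog graph up to isomorphism (\cite{Ruiz_Tomforde}) and by the porcupine graph up to graded isomorphism (\cite{Vas_porcupine}). Composition series were studied for finite graphs, through their talented monoids, in \cite{HSV}.

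In \cite{Vas_main}, Va\v s treats arbitrary graphs. She attaches a porcupine-quotient graph to admissible pairs $(H,S)\leq (G,T)$ and proves that its algebra is graded isomorphic to $I(G,T)/I(H,S)$ (\cite[Theorem 3.6]{Vas_main}). A composition series of $E$ is then a chain of admissible pairs with cofinal porcupine-quotients, and \cite[Theorem 6.5]{Vas_main} determines when such a chain exists. The criterion involves four types of terminal vertices, the four ``primary colors''. We reprove these two results, with no added hypotheses, as Theorems \ref{theorem_porcupine_quotient} and \ref{theorem_comp_series}. The statements and the notions in them are due to Va\v s, and we know of no earlier proofs other than hers. We use no result of \cite{Vas_main} or \cite{Vas_porcupine}. Besides elementary facts, we rely only on the Graded Uniqueness Theorem, the standard description of graded ideals and their quotient algebras, and the Jordan--H\"older Theorem.

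The proof of \cite[Theorem 3.6]{Vas_main} defines a map on vertices in seven cases, checks the axioms case by case, and constructs preimages of paths in a further series of cases. In section \ref{section_porcupine_quotient}, we obtain the same map from one formula for the vertices and one for the edges. These formulas go back to \cite{Ruiz_Tomforde} and \cite{Vas_porcupine}. Two observations remove the case analysis. First, the primed vertices of the porcupine-quotient only record where the axiom (CK2) fails, so they can be handled all at once by the device which turns a relative Cohn path algebra into a Leavitt path algebra (\cite{Muhly_Tomforde}, \cite[Theorem 1.5.18]{LPA_book}). Second, the image is visibly an ideal, so no preimages of paths are needed.

The longest step toward \cite[Theorem 6.5]{Vas_main} is to show that a graph with a composition series has a terminal vertex. In \cite[Lemma 6.3]{Vas_main}, this is done by building an infinite descending chain in each of several situations in which no path is terminal. We start instead from a minimal hereditary and saturated set, in which a terminal vertex can be found immediately. This leads to a bijection between clusters and minimal sets (Proposition \ref{proposition_clusters}). An equivalent bijection appears in \cite[Theorem 7.4]{Vas_main}, where it comes after the composition theorem and is proved using the talented monoid. Proved first and directly, it reduces both directions of the composition theorem to one identity for lengths (Lemma \ref{lemma_length}). It also gives the four-color characterization of graded simplicity, \cite[Theorem 5.7]{Vas_main}, as Corollary \ref{corollary_four_colors}.

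\section{Prerequisites}\label{section_prerequisites}

\subsection{Graphs and sets of vertices}
We follow the notation of \cite{Vas_main}. A graph $E$ has vertex set $E^0$ and edge set $E^1,$ of any cardinalities, and source and range maps $\so$ and $\ra.$ A vertex is a {\em sink}, {\em regular}, or an {\em infinite emitter} when the set of edges it emits is empty, finite and nonempty, or infinite, respectively. Vertices count as paths of length zero, and $p^0$ is the vertex set of a finite or infinite path $p.$ The set $E^{\leq\infty}$ consists of all infinite paths and all finite paths whose range is not regular.

For $V\subseteq E^0,$ we write $T(V)$ for the set of ranges of paths starting in $V$ and $R(V)$ for the set of sources of paths ending in $V.$ The graph is {\em cofinal} if $R(p^0)=E^0$ for all $p\in E^{\leq\infty}.$ A cycle $c$ is {\em extreme} if it has an exit and $T(c^0)\subseteq R(c^0).$

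A set $H\subseteq E^0$ is {\em hereditary} if $T(H)=H,$ and it is {\em saturated} if it contains each regular vertex all of whose edges end in $H.$ The least hereditary and saturated set $\ol V$ containing $V$ is also the least saturated set containing $T(V)$ (\cite[Lemma 2.0.7]{LPA_book}). Every set of the form $R(U)$ is saturated, so
\begin{equation}\label{equation_closure}
T(V)\subseteq R(U)\;\;\mbox{ implies }\;\;\ol V\subseteq R(U).
\end{equation}
By a {\em minimal set} we mean a minimal nonempty hereditary and saturated set. The next lemma collects standard arguments on maximal tails (compare with \cite{Bates_et_al}).

\begin{lemma}\label{lemma_tails}
Let $E$ be any graph.
\begin{enumerate}[\upshape(1)]
\item If $H$ is hereditary and saturated and $v\notin H,$ then there is $p\in E^{\leq\infty}$ with $\so(p)=v$ and $H\cap R(p^0)=\emptyset.$
\item If $M$ is a minimal set and $p\in E^{\leq\infty}$ has a vertex in $M,$ then $R(p^0)=R(M).$
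\item A nonempty graph $E$ is cofinal if and only if $E^0$ is a minimal set.
\end{enumerate}
\end{lemma}
\begin{proof}
A regular vertex outside $H$ emits an edge with range outside $H.$ Following such edges from $v,$ forever or until a non-regular vertex is reached, we get $p\in E^{\leq\infty}$ which avoids $H.$ Since $H$ is hereditary, $R(p^0)$ avoids $H$ too. This shows (1).

In (2), $R(p^0)\subseteq R(M)$ because $p$ enters $M$ and stays there. The complement of $R(p^0)$ is hereditary. It is saturated since every regular vertex of $R(p^0)$ emits an edge into $R(p^0).$ So, $M-R(p^0)$ is a proper hereditary and saturated subset of $M,$ and hence empty. Thus, $R(M)\subseteq R(p^0).$

The two directions of (3) follow from (1) and (2) respectively.
\end{proof}

\subsection{Leavitt path algebras}
The algebra $L_K(E)$ is the universal $K$-algebra on generators $v\in E^0$ and $e,e^*$ for $e\in E^1$ in which the vertices are orthogonal idempotents, $\so(e)e=e=e\ra(e),$ $\ra(e)e^*=e^*=e^*\so(e),$ and
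\[\mbox{(CK1) }\; e^*f=\delta_{e,f}\,\ra(e),\hskip1cm \mbox{(CK2) }\; v=\sum_{e\in\so^{-1}(v)}ee^*\;\mbox{ for regular }v.\]
It has local units. It is a $\Zset$-graded $*$-algebra in which $v,e,$ and $e^*$ have degrees $0,1,$ and $-1.$ A {\em projection} is a selfadjoint idempotent. By the Graded Uniqueness Theorem (\cite[Theorem 2.2.15]{LPA_book}), a graded homomorphism on $L_K(E)$ is injective if it sends no vertex to zero.

\subsection{Graded ideals}
For hereditary and saturated $H,$ let $B_H$ be the set of infinite emitters which emit finitely many edges, but at least one, to $E^0-H.$ For $v\in B_H,$ let $v^H=v-\sum ee^*,$ summed over those edges. The pair $(H,S)$ is {\em admissible} if $S\subseteq B_H,$ and $I(H,S)$ is the ideal generated by $H$ and the elements $v^H$ for $v\in S.$ We write $(H,S)\leq(G,T)$ if $H\subseteq G$ and $S\subseteq G\cup T.$ We need the following facts (\cite[Theorem 5.7]{Tomforde}; for arbitrary graphs, see \cite[Sections 2.4 and 2.5]{LPA_book}, in particular Theorems 2.4.8 and 2.5.8).
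\begin{enumerate}[\upshape({I}1)]
\item The map $(H,S)\mapsto I(H,S)$ is an order isomorphism from the admissible pairs onto the graded ideals of $L_K(E).$
\item A vertex $v$ is in $I(H,S)$ exactly when $v\in H.$ For $v\in B_H,$ the element $v^H$ is in $I(H,S)$ exactly when $v\in S.$
\item The algebra $L_K(E)/I(H,B_H)$ is graded isomorphic to $L_K(E/(H,B_H)),$ where the graph $E/(H,B_H)$ is obtained by deleting $H$ and all edges ending in $H.$
\end{enumerate}
Since $B_\emptyset=\emptyset,$ (I1) implies that the minimal nonzero graded ideals are the ideals $I(M,\emptyset)$ for minimal sets $M.$ So, by Lemma \ref{lemma_tails}(3), a nonempty graph is cofinal if and only if its algebra is graded simple.

\section{Porcupine-quotient graph}\label{section_porcupine_quotient}

We present the construction of \cite[Definition 3.1]{Vas_main} in two stages. If $D$ is a set of regular vertices of a graph $Q,$ let $Q^D$ be the graph obtained by adding a sink $x'$ for each $x\in D$ and an edge $g'$ from $\so(g)$ to $\ra(g)'$ for each edge $g$ with $\ra(g)\in D.$

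\begin{definition}\label{definition_porcupine_quotient}
For admissible pairs $(H,S)\leq(G,T)$ of $E,$ let
\[W=(G-H)\cup(T-S)\;\;\mbox{ and }\;\;E_v=\so^{-1}(v)\cap\ra^{-1}(G-H)\;\mbox{ for }v\in G\cup T.\]
An edge is {\em inner} if it is in $E_v$ for some $v\in W.$ Let $\Lambda$ be the set of paths of $E$ which have range in $W$ and do not end with an inner edge. In particular, $W\subseteq\Lambda.$

The graph $Q$ has a vertex $w^q$ for each $q\in\Lambda,$ where $w^v=v$ for $v\in W.$ Its edges are the inner edges, with the same sources and ranges as in $E,$ and an edge $f^{eq}$ from $w^{eq}$ to $w^q$ for each path $eq\in\Lambda$ with $e\in E^1.$ Let $D$ be the set of those $v\in W-S$ which are infinite emitters of $E$ with $0<|E_v|<\infty.$ They are regular in $Q.$ The {\em porcupine-quotient graph} $(G,T)/(H,S)$ is $Q^D.$
\end{definition}

This is exactly the graph of \cite{Vas_main}. In the notation used there, $\Lambda-W$ is the union of $F_1(G-H,T-S)$ and $F_2(G-H,T-S),$ and $D=((G\cup T)-S)\cap B_H^G.$ If $e\in E^1$ and $\ra(e)\in D,$ the edge called $e'$ there is our primed copy of $e$ when $e$ is inner, and of $f^e$ when it is not.

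\begin{example}\label{example_loop}
Let $E$ consist of a vertex $v,$ a sink $w,$ a loop $e$ at $v,$ and infinitely many edges from $v$ to $w.$ Let $(H,S)=(\{w\},\emptyset).$ If $(G,T)=(\{w\},\{v\}),$ then there are no inner edges, $D=\emptyset,$ and $Q$ is the line $\cdots\to w^{ee}\to w^e\to v.$ If $(G,T)=(E^0,\emptyset),$ then $Q$ is the loop $e$ and $D=\{v\}.$ The sink $v'$ of $Q^D$ accounts for the fact that $v-ee^*\notin I(H,S).$
\end{example}

The following lemma takes care of the primed vertices and edges. It is the uniqueness theorem for relative Cohn path algebras, and its proof is the argument of \cite{Muhly_Tomforde} and \cite[Theorem 1.5.18]{LPA_book}.

\begin{lemma}\label{lemma_Cohn}
Let $Q$ be a graph and $A$ a $\Zset$-graded $*$-algebra over $K.$ Let $u_x,$ $x\in Q^0,$ be nonzero, mutually orthogonal projections of degree zero and let $y_g,$ $g\in Q^1,$ be elements of degree one such that
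\[u_{\so(g)}y_g=y_g=y_gu_{\ra(g)}\;\;\mbox{ and }\;\;y_g^*y_h=\delta_{g,h}\,u_{\ra(g)}.\]
Let $D$ be the set of regular vertices $x$ for which $d_x=u_x-\sum_{g\in\so^{-1}(x)}y_gy_g^*$ is nonzero. Then $L_K(Q^D)$ is graded $*$-isomorphic to the $*$-subalgebra generated by all $u_x$ and $y_g.$
\end{lemma}
\begin{proof}
Put $d_x=0$ for non-regular $x.$ Each $d_x$ is a projection with $u_xd_x=d_x$ and $d_xy_g=0$ for all $g.$ On the vertices and edges of $Q^D,$ let
\[\phi(x)=u_x-d_x,\quad\phi(x')=d_x,\quad\phi(g)=y_g\phi(\ra(g)),\quad\phi(g')=y_g\phi(\ra(g)').\]
The images of the vertices are orthogonal projections and $\phi(\so(g))y_g=y_g,$ so all the relations except possibly (CK2) hold. The graphs $Q$ and $Q^D$ have the same regular vertices. An edge $g$ and its copy $g',$ if there is one, together contribute $y_gy_g^*$ to the sum in (CK2). Hence, this sum at $x$ is $u_x-d_x,$ as required. Thus, $\phi$ extends to a graded $*$-homomorphism, and its image is the stated subalgebra.

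If $x\notin D,$ then $\phi(x)=u_x\neq0.$ If $x\in D,$ then $\phi(x')\neq0$ and $y_g^*\phi(x)y_g=u_{\ra(g)}\neq0$ for $g\in\so^{-1}(x).$ So, $\phi$ is injective by the Graded Uniqueness Theorem.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.6]{Vas_main}}]\label{theorem_porcupine_quotient}
For any graph $E$ and admissible pairs $(H,S)\leq(G,T),$ there is a graded $*$-isomorphism
\[L_K((G,T)/(H,S))\cong I(G,T)/I(H,S).\]
\end{theorem}
\begin{proof}
We compute in $A=L_K(E)/I(H,S)$ and denote cosets by their representatives. Let $\wh v=v$ for $v\in G$ and $\wh v=v^G$ for $v\in T.$ These projections generate the ideal $J=I(G,T)/I(H,S)$ of $A.$ Since the edges ending in $H$ are zero in $A,$
\begin{equation}\label{equation_edges}
\wh v\,e=e\;\mbox{ if }e\in E_v\;\;\mbox{ and }\;\;\wh v\,e=0\;\mbox{ for every other edge }e.
\end{equation}
If $v\in(G\cup T)-H$ and $E_v$ is finite, then
\begin{equation}\label{equation_defect}
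\wh v=\sum_{e\in E_v}ee^*\;\;\mbox{ if and only if }\;\;v\mbox{ is regular in }E\mbox{ or }v\in S.
\end{equation}
Indeed, $\wh v-\sum_{e\in E_v}ee^*$ equals $v-\sum ee^*,$ summed over the edges from $v$ to $E^0-H.$ This is $0$ if $v$ is regular, $v^H$ if $v\in B_H,$ and $v$ otherwise, so (I2) applies.

Also, $\wh v\neq0$ for $v\in W.$ For $v\in G-H,$ this is (I2). For $v\in T-S,$ it follows from (\ref{equation_defect}) if $E_v=\emptyset$ and from $e^*\wh ve=\ra(e)\neq0$ if there is $e\in E_v.$

{\bf The generators.}
On a path with range outside $H,$ an edge which follows an inner edge is again inner, since $G$ and $H$ are hereditary. So, the paths in $\Lambda$ contain no inner edges. Consequently, the edges of $Q$ can be labeled by the pairs $(e,q)\in E^1\times\Lambda$ with $\ra(e)=\so(q)$: the pair stands for $e$ if $e$ is inner (which forces $q=\ra(e)$), and for $f^{eq}$ otherwise. The range of $(e,q)$ is $w^q.$ To the vertex $w^q$ and the edge $(e,q)$ we assign
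\[u_q=q\,\wh{\ra(q)}\,q^*\;\;\mbox{ and }\;\;y_{(e,q)}=eu_q.\]
These elements of $J$ have degrees zero and one.

{\bf The relations.}
For $p,q\in\Lambda,$ we have $\wh{\ra(p)}\,p^*q\,\wh{\ra(q)}=\delta_{p,q}\,\wh{\ra(p)}.$ To see this, note that $p^*q=0$ unless one path extends the other. If, say, $q=peq_1$ for an edge $e,$ then $e$ is not inner and $\wh{\ra(p)}e=0$ by (\ref{equation_edges}). Hence, the $u_q$ are mutually orthogonal projections. They are nonzero since $q^*u_qq=\wh{\ra(q)}.$ It follows that
\[y_{(e,q)}u_q=y_{(e,q)}\;\;\mbox{ and }\;\;y_{(e,q)}^*y_{(f,p)}=u_qe^*fu_p=\delta_{e,f}\,\delta_{p,q}\,u_q.\]
It remains to consider the edges which each vertex of $Q$ emits.

A vertex $w^{eq}$ emits only $(e,q).$ For $y=y_{(e,q)},$ we have $yy^*=u_{eq},$ so $u_{eq}y=y$ and (CK2) holds at $w^{eq}.$ A vertex $v\in W$ emits the edges $e\in E_v,$ for which $y_{(e,\ra(e))}=e=u_ve.$ If $v$ is regular in $Q,$ then (\ref{equation_defect}) says that (CK2) fails at $v$ exactly when $v\in D.$ By Lemma \ref{lemma_Cohn}, $L_K(Q^D)$ is graded $*$-isomorphic to the $*$-subalgebra $B\subseteq J$ generated by all $u_q$ and $y_{(e,q)}.$

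{\bf The image.}
Let $v\in E^0,$ $e\in E^1,$ and $q\in\Lambda.$ Then $vu_q$ is $u_q$ or $0,$ and $eu_q$ is $y_{(e,q)}$ or $0.$ The product $u_qe$ is also a generator of $B$ or $0$: use (\ref{equation_edges}) if $q\in W,$ and $u_{fp}e=\delta_{e,f}\,eu_p$ if $q=fp$ for an edge $f.$ So, $vu_q,$ $eu_q,$ and $e^*u_q$ are in $B.$ Since $B=\sum_qu_qB,$ the algebra $B$ is a left ideal of $A.$ Since $B^*=B,$ it is an ideal.

This ideal contains $\wh v=u_v$ for $v\in W$ and $\wh v=0$ for $v\in H.$ Every other $v\in G\cup T$ is in $S,$ and then $\wh v=\sum_{e\in E_v}eu_{\ra(e)}e^*\in B$ by (\ref{equation_defect}). Thus, $B=J.$
\end{proof}

\section{Composition series of graphs}

As in \cite{Vas_main}, a {\em composition series} of $E$ of length $n\geq1$ is a chain
\[(\emptyset,\emptyset)=(H_0,S_0)\lneq(H_1,S_1)\lneq\ldots\lneq(H_n,S_n)=(E^0,\emptyset)\]
of admissible pairs in which every graph $(H_{i+1},S_{i+1})/(H_i,S_i)$ is cofinal. By Theorem \ref{theorem_porcupine_quotient}, this means that the ideals $I(H_i,S_i)$ have graded simple successive quotients, that is, they form a {\em graded composition series} of $L_K(E).$

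For graded ideals $I\subseteq I'$ of $L_K(E),$ let $\ell(I,I')\in\{0,1,\ldots,\infty\}$ be the supremum of the lengths of chains of graded ideals of $L_K(E)$ from $I$ to $I'.$ Let $\ell(E)=\ell(0,L_K(E)).$ The lattice of graded ideals is modular. By the Jordan--H\"older Theorem for modular lattices (see \cite{Birkhoff}), any finite chain from $I$ to $I'$ which cannot be refined has length $\ell(I,I').$ Hence,
\begin{equation}\label{equation_additive}
\ell(I,I'')=\ell(I,I')+\ell(I',I'')\;\;\mbox{ for }I\subseteq I'\subseteq I''.
\end{equation}

\begin{proposition}\label{proposition_finite_length}
The composition series of a nonempty graph $E$ are the finite chains from $(\emptyset,\emptyset)$ to $(E^0,\emptyset)$ which cannot be refined. So, a graph $E$ has a composition series if and only if $0<\ell(E)<\infty,$ and then all its composition series have length $\ell(E).$
\end{proposition}
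\begin{proof}
Let $(H,S)\lneq(G,T)$ and let $A$ and $J$ be as in the previous proof. By Theorem \ref{theorem_porcupine_quotient}, $J$ has local units. So, if $N$ is an ideal of $J,$ then $AN=AJN\subseteq N$ and, similarly, $NA\subseteq N.$ Thus, the graded ideals of $J$ correspond to the graded ideals of $L_K(E)$ between $I(H,S)$ and $I(G,T).$ By (I1), $J$ is graded simple exactly when no pair lies strictly between $(H,S)$ and $(G,T).$
\end{proof}

\section{Minimal sets and the four colors}

\subsection{Terminal vertices}
We recall \cite[Definitions 5.3 and 5.5]{Vas_main}.

\begin{definition}
An infinite path $\alpha$ is {\em terminal} if $T(\alpha^0)$ contains neither infinite emitters nor vertices of cycles, and $T(\beta^0)\subseteq R(\beta^0)$ for each infinite path $\beta$ starting in $\alpha^0.$ The {\em terminal vertices} are the sinks and the vertices of cycles without exits, of extreme cycles, and of terminal paths.

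For terminal vertices $v$ and $w,$ write $v\approx w$ if there are $p,q\in E^{\leq\infty}$ with $v\in p^0,$ $w\in q^0,$ and $R(p^0)=R(q^0).$ The classes of $\approx$ are the {\em clusters} of $E.$
\end{definition}

The next proposition shows, in particular, that $\approx$ is an equivalence relation.

\begin{proposition}\label{proposition_clusters}
Let $E$ be any graph.
\begin{enumerate}[\upshape(1)]
\item If $v$ is terminal, then $\ol{\{v\}}$ is a minimal set.
\item Every minimal set contains a terminal vertex.
\item For terminal $v$ and $w,$ $v\approx w$ if and only if $\ol{\{v\}}=\ol{\{w\}}.$
\end{enumerate}
Thus, $C\mapsto\ol C$ is a bijection from the clusters onto the minimal sets.
\end{proposition}
\begin{proof}
To show (1), let $H\subsetneq\ol{\{v\}}$ be hereditary and saturated. Then $v\notin H,$ so we can choose $p$ as in Lemma \ref{lemma_tails}(1). It suffices to show that $T(v)\subseteq R(p^0),$ because then $H\subseteq R(p^0)$ by (\ref{equation_closure}), and so $H=\emptyset.$ If $v$ is a sink or lies on a cycle which is extreme or without exits, then $T(v)\subseteq R(v)\subseteq R(p^0).$ If $v$ lies on a terminal path $\alpha,$ then $T(v)$ contains no infinite emitters, and it contains no sinks since $T(\alpha^0)\subseteq R(\alpha^0).$ So, $p$ is infinite and $T(v)=T(p^0)\subseteq R(p^0)$ because $\alpha$ is terminal.

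To show (2), let $M$ be minimal. By Lemma \ref{lemma_tails}(2),
\[T(p^0)\subseteq M\subseteq R(p^0)\;\;\mbox{ for each }p\in E^{\leq\infty}\mbox{ starting in }M.\]
For $p=ccc\ldots,$ this says that any cycle $c$ in $M$ is extreme or without exits. For $p=v,$ it implies that any infinite emitter $v\in M$ lies on a cycle. So, either $M$ contains a sink or a cycle and we are done, or all vertices of $M$ are regular and lie on no cycle. In the latter case, $M$ contains an infinite path, and this path is terminal by the displayed inclusions.

To show (3), let $M=\ol{\{v\}}$ and $N=\ol{\{w\}}.$ Every vertex lies on some element of $E^{\leq\infty}.$ So, by (1) and Lemma \ref{lemma_tails}(2), $v\approx w$ if and only if $R(M)=R(N).$ If this equality holds, then $v\in R(N),$ so $M\cap N\neq\emptyset$ and $M=N$ by minimality. The converse is clear.
\end{proof}

\subsection{Graded simple algebras}
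The following consequence is not needed in section \ref{section_characterization}.

\begin{corollary}[{\cite[Theorem 5.7]{Vas_main}}]\label{corollary_four_colors}
For a nonempty graph $E,$ the following are equivalent.
\begin{enumerate}[\upshape(1)]
\item The algebra $L_K(E)$ is graded simple.
\item The graph $E$ has exactly one cluster $C,$ and $E^0=\ol C.$
\item $E^0=\ol V$ where $V$ is the vertex set of {\em (a)} a sink, {\em (b)} a cycle without exits, {\em (c)} an extreme cycle, or {\em (d)} a terminal path.
\end{enumerate}
If these conditions hold, then $E^0=R(V)$ and only one of the four cases occurs. The graph is row-finite and acyclic in cases {\em (a)} and {\em (d)}, and row-finite with a unique cycle in case {\em (b)}. In case {\em (c)}, all cycles are extreme and all infinite emitters lie on cycles.
\end{corollary}
\begin{proof}
In each case, $V\subseteq T(v)$ for a terminal vertex $v\in V.$ So, by Proposition \ref{proposition_clusters}, each of the three conditions says that $E^0$ is minimal. If it is, then $E$ is cofinal. Hence, $E^0=R(V),$ and $T(V)$ contains all sinks, infinite emitters, and cycles of $E.$ In cases (a) and (b), $T(V)=V.$ In case (d), $T(V)$ has no sinks, infinite emitters, or cycles. In case (c), any two vertices of $T(V)$ connect to each other and one of them emits at least two edges. So, there are no sinks, every infinite emitter is on a cycle, and every cycle is extreme. These descriptions give the remaining claims and exclude one another.
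\end{proof}

\section{Constructive characterization of a composition series}\label{section_characterization}

Let $\Ter(E)$ be the least hereditary and saturated set containing all terminal vertices of $E.$ Let $\kappa(E)$ be the number of clusters of $E$ and $b(E)$ the number of elements of $B_{\Ter(E)},$ both taken in $\{0,1,\ldots,\infty\}.$

\begin{definition}
The {\em composition quotients} of $E$ are the graphs
\[F_0=E\;\;\mbox{ and }\;\;F_{n+1}=F_n/(\Ter(F_n),B_{\Ter(F_n)}).\]
\end{definition}

If $\Ter(F_n)=F_n^0,$ then all later quotients are empty, so this agrees with \cite[Definition 6.4]{Vas_main}.

\begin{lemma}\label{lemma_length}
For any graph $E$ and any $n\geq0,$
\[\ell(F_n)=\kappa(F_n)+b(F_n)+\ell(F_{n+1}).\]
\end{lemma}
\begin{proof}
We may assume that $n=0.$ Let $H=\Ter(E).$ We apply (\ref{equation_additive}) to the chain
\[0\subseteq I(H,\emptyset)\subseteq I(H,B_H)\subseteq L_K(E).\]

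The pair $(H,\emptyset)$ is the least upper bound of the pairs $(\ol C,\emptyset)$ for clusters $C.$ So, $I(H,\emptyset)$ is the sum of the ideals $I(\ol C,\emptyset),$ which are distinct minimal graded ideals by Proposition \ref{proposition_clusters}. If $I_1,\ldots,I_k$ are any $k$ of them, then $I_jI_i\subseteq I_j\cap I_i=0$ for $i\neq j.$ As $I_j$ contains a nonzero idempotent, it is not contained in $I_1+\ldots+I_{j-1}.$ Thus, the partial sums increase strictly and, by modularity, their chain cannot be refined. This shows that $\ell(0,I(H,\emptyset))=\kappa(E),$ whether or not $\kappa(E)$ is finite.

The pairs between $(H,\emptyset)$ and $(H,B_H)$ are the pairs $(H,S),$ ordered by inclusion of the sets $S\subseteq B_H.$ So, the second step has length $b(E).$ The third has length $\ell(F_1)$ by (I3).
\end{proof}

\begin{theorem}[{\cite[Theorem 6.5]{Vas_main}}]\label{theorem_comp_series}
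A graph $E$ has a composition series if and only if both of the following hold.
\begin{enumerate}[\upshape(i)]
\item For every nonempty $F_n,$ the set $\Ter(F_n)$ is nonempty, $F_n$ has finitely many clusters, and $\Ter(F_n)$ has finitely many breaking vertices in $F_n$ (that is, $b(F_n)<\infty$).
\item There is $m\geq0$ with $F_m\neq\emptyset$ and $F_{m+1}=\emptyset.$
\end{enumerate}
In this case, every composition series of $E$ has length $\sum_{n=0}^m(\kappa(F_n)+b(F_n)).$
\end{theorem}
\begin{proof}
By Proposition \ref{proposition_finite_length}, we need to show that (i) and (ii) hold if and only if $0<\ell(E)<\infty.$

If (i) and (ii) hold, then $\ell(E)=\sum_{n=0}^m(\kappa(F_n)+b(F_n))$ by Lemma \ref{lemma_length}, and this number is finite and positive.

Conversely, let $0<\ell(E)<\infty.$ By Lemma \ref{lemma_length}, all the numbers $\ell(F_n),$ $\kappa(F_n),$ and $b(F_n)$ are finite. If $F_n\neq\emptyset,$ then $L_K(F_n)$ is nonzero and its lattice of graded ideals has finite length, so it has a minimal nonzero graded ideal. By Proposition \ref{proposition_clusters}(2), $F_n$ has a terminal vertex. This shows (i). It also shows that $\ell(F_{n+1})<\ell(F_n)$ whenever $F_n\neq\emptyset.$ Since $F_0\neq\emptyset,$ (ii) follows.
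\end{proof}

The proof of Lemma \ref{lemma_length} also gives the algorithm of \cite{Vas_main}. For $n=0,\ldots,m,$ add the clusters of $F_n$ one at a time, then add the elements of $B_{\Ter(F_n)}$ one at a time, and pull the resulting ideals back along $L_K(E)\to L_K(F_n).$ The chain so obtained cannot be refined, so it is a composition series. For the graph of Example \ref{example_loop}, $\kappa(F_0)=b(F_0)=1,$ the graph $F_1$ is a single loop, and the length is three.

Finally, \cite[Corollary 6.6]{Vas_main} needs only Proposition \ref{proposition_finite_length}.

\begin{corollary}
If $L_K(E)$ is nonzero and unital, then it has a graded composition series.
\end{corollary}
\begin{proof}
The set $E^0$ is finite and nonempty, so there are finitely many admissible pairs and $0<\ell(E)<\infty.$
\end{proof}

\end{document}
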